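# Trees with the same local subtree statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aliste-Prieto, Martin, Wagner and Zamora introduced a polynomial that counts the subtrees of a tree by size, number of leaves and number of boundary edges. They verified that it distinguishes all trees with at most 18 vertices and left open whether it distinguishes all trees. We show that it fails on a pair of trees with 27 vertices. Moreover, no refinement by further local statistics succeeds: for every $r$, there are arbitrarily large families of nonisomorphic trees whose subtrees have the same joint distribution of all statistics computable from balls of radius $r$. In contrast, the degree data of its subtrees determine a caterpillar among all trees.

## 1. Introduction

### 1.1. Background and motivation

How much must be recorded about each subtree of a tree before the resulting census determines the tree? Here a *subtree* of a finite tree $T$ is a nonempty connected subgraph. For a subtree $S$, write $e(S)$ for its number of edges, $\ell(S)$ for its number of leaves, and $d(S)$ for the number of edges of $T$ with exactly one endpoint in $S$.

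For rooted trees very little is needed. Gordon and McMahon [9] showed that a two-variable count of the subtrees containing the root is a complete invariant. Chaudhary and Gordon [5] studied unrooted analogues, among them the *subtree polynomial*, which counts subtrees by $(e,\ell)$. Eisenstat and Gordon [7] found nonisomorphic caterpillars with the same subtree polynomial. Recall that a tree is a *caterpillar* if all its vertices are within distance one of some path, and a *lobster* if they are all within distance two.

Much of the interest in such counts comes from Stanley's question [13] of whether the chromatic symmetric function distinguishes trees. That function determines the subtree polynomial [12]. Crew [6] conjectured that it also determines the *generalized degree polynomial*, which counts all vertex subsets by size, induced edges and boundary edges.

The work closest to this paper is by Aliste-Prieto, Martin, Wagner and Zamora [2]. They proved Crew's conjecture and showed that counting subtrees by $(e,d)$ is equivalent to counting them by $(e,\ell)$. They also constructed arbitrarily large families of caterpillars with a common subtree polynomial. They then considered the joint enumerator
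$$
Q_T(x,y,z):=\sum_S x^{e(S)}y^{d(S)}z^{\ell(S)},
$$
which they call the *souped-up subtree polynomial*. (The convention for $\ell$ on subtrees with at most two vertices will not matter.) It is strictly stronger than the subtree polynomial and cannot be recovered from the generalized degree polynomial. They checked that it distinguishes all trees with at most 18 vertices, and found no pair that it fails to distinguish.

**Question 1.1.** Does $Q_T$ determine $T$ up to isomorphism? If not, does some larger collection of local statistics of subtrees suffice?

### 1.2. Overview of the main results

Both parts of Question 1.1 have a negative answer. Our examples agree on considerably more than $Q_T$, so we first introduce two finer invariants.

The *degree type* of a subtree $S$ is the multiset of pairs $(\deg_T v,\deg_S v)$ for $v\in V(S)$. The *degree profile* $\mathcal D_T$ is the multiset of degree types of all subtrees of $T$. The *spanning enumerator* is the polynomial
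$$
Z_T:=\sum_{F\subseteq E(T)}\ \prod_{v\in V(T)}\xi_{\deg_T v,\ \deg_F v}
$$
in commuting indeterminates $\xi_{i,j}$. Lemma 2.1 shows that $Z_T$ determines $\mathcal D_T$, which in turn determines $Q_T$.

**Theorem 1.2.** *There are nonisomorphic lobsters $T$ and $T'$ with 27 vertices such that $Z_T=Z_{T'}$. In particular, $Q_T=Q_{T'}$.*

The ambiguity is unbounded, even for trees in which every vertex has degree 1 or 3. We call such trees *3-valent*.

**Theorem 1.3.** *For every $k\ge1$ there are $2^{k-1}$ pairwise nonisomorphic 3-valent lobsters with $4\cdot3^k+6$ vertices and a common spanning enumerator.*

**Remark 1.4.** Trees with the same spanning enumerator share several other invariants.

(i) The generalized degree polynomial gives an edge whose endpoints have membership indicators $\sigma,\tau\in\{0,1\}$ the weight $y^{\sigma+\tau}+(z-y^2)\sigma\tau$. It therefore equals
$$
\sum_{F\subseteq E(T)}(z-y^2)^{|F|}\prod_v\left(\mathbf 1\{\deg_Fv=0\}+xy^{\deg_Tv-\deg_Fv}\right).
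$$

(ii) The defective chromatic polynomials, studied in [3], count the $q$-colorings in which each vertex has at most $j$ neighbors of its own color. This number is the sum of $q(q-1)^{|E(T)|-|F|}$ over the edge sets $F$ of maximum degree at most $j$.

(iii) Let $\mathrm{Adj}$ and $\mathrm{Deg}$ be the adjacency and degree matrices. Then $\det(xI+\mu\,\mathrm{Deg}-\mathrm{Adj})$ is the sum, over matchings $F$, of $(-1)^{|F|}\prod_{\deg_Fv=0}(x+\mu\deg_Tv)$. In particular, the adjacency and Laplacian spectra agree.

The earlier examples in [2, 7] are caterpillars. The next result shows that the lobsters in Theorems 1.2 and 1.3 cannot be replaced by caterpillars.

**Theorem 1.5.** *A caterpillar is determined among all trees by its degree profile.*

We now make the second part of Question 1.1 precise. Let $B_r(v)$ be the ball of radius $r$ about $v$ in $T$, and let $S$ be a subtree. The *$r$-view* from $v$ is the isomorphism class of the tree $B_r(v)$, rooted at $v$, with the vertices that lie in $S$ marked. The *$r$-type* of $S$ is the multiset of $r$-views from all vertices of $T$. The *$r$-profile* of $T$ is the multiset of $r$-types of all its subtrees.

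Call a statistic of the pair $(T,S)$ *$r$-local* if it is a function of the $r$-type of $S$. The statistics $e$, $d$ and $\ell$ are 1-local. The number of copies in $S$ of any fixed tree is $r$-local for large enough $r$, even if the degrees of its vertices in $S$ and in $T$ are prescribed.

**Theorem 1.6.** *For all $r,k\ge1$ there are $2^{k-1}$ pairwise nonisomorphic trees of maximum degree 3 with a common $r$-profile. Hence no enumeration of subtrees by statistics of bounded radius is a complete invariant of trees.*

The construction combines a reversal identity for $2\times2$ matrices with two pieces of tree that give the same rooted tree when capped by a leaf. Sections 2–5 prove the four theorems in order, and Section 6 lists some remaining questions.

## 2. A pair with 27 vertices: Proof of Theorem 1.2

### 2.1. Transfer matrices

**Lemma 2.1.** *The polynomial $Z_T$ determines $\mathcal D_T$, and $\mathcal D_T$ determines $Q_T$.*

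*Proof.* The monomial for $F=\emptyset$ gives the degree types of the one-vertex subtrees. A nonempty set $F$ is the edge set of a subtree if and only if it meets exactly $|F|+1$ vertices. This condition can be read from the monomial of $F$, and the factors with positive second index then give the degree type.

For the second claim, we have
$$
2e(S)=\sum_{v\in V(S)}\deg_Sv,\qquad d(S)=\sum_{v\in V(S)}(\deg_Tv-\deg_Sv),
$$
and $\ell(S)$ is a function of the degree sequence of $S$. ∎

A *code* is a sequence $h=(h_1,\dots,h_m)$ with entries in $\{0,1,2\}$. To build the tree $T(h)$, start with a path $v_0,v_1,\dots,v_{m+1}$. For $1\le i\le m$, attach to $v_i$

- nothing, if $h_i=0$;
- one new leaf, if $h_i=1$;
- one new vertex that carries two new leaves, if $h_i=2$.

Every $T(h)$ is a lobster, and it is 3-valent if $h$ has no zero. A star will denote the reversal of a sequence.

**Lemma 2.2.** *Suppose that the codes $h$ and $h'$ have length at least four, and that both begin and end with $1,1$. Then $T(h)\cong T(h')$ if and only if $h'\in\{h,h^*\}$.*

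*Proof.* Clearly $T(h)\cong T(h^*)$. Conversely, deleting all leaves of $T(h)$ twice in succession leaves exactly the path $v_2,\dots,v_{m-1}$. An isomorphism must carry this path to its counterpart, in one direction or the other. For $3\le i\le m-2$, the number of vertices hanging from the path at $v_i$ is 0, 1 or 3, and this number determines $h_i$. The other four entries equal 1. ∎

Work over the field of rational functions in the $\xi_{i,j}$, and index coordinates by $\{0,1\}$. For a vector $u$, define the symmetric matrix $M(u)$ by
$$
M(u)_{ij}:=\xi_{3,i+j}\,u_0+\xi_{3,i+j+1}\,u_1 .
$$
The $i$th coordinate of $M(u)u'$ is $\sum_{j,l}\xi_{3,i+j+l}\,u'_ju_l$, so
$$
M(u)u'=M(u')u. \tag{2.1}
$$
Put $w:=(\xi_{1,0},\xi_{1,1})^{\top}$ and
$$
K_0:=(\xi_{2,i+j})_{i,j},\qquad K_1:=M(w),\qquad K_2:=M(K_1w).
$$

**Lemma 2.3.** *For every code $h$ we have $Z_{T(h)}=w^{\top}K_{h_1}\cdots K_{h_m}w$.*

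*Proof.* Give an edge state 1 if it belongs to $F$, and state 0 otherwise. A leaf whose edge has state $l$ has weight $w_l$. Now take a vertex that carries two leaves and whose third edge has state $l$. Summing over the states of its two leaf edges, the total weight of these three vertices is $(K_1w)_l$.

Fix the states $i$ and $j$ of the two path edges at $v_p$. It follows that the total weight of $v_p$ and the vertices attached to it is $(K_{h_p})_{ij}$. Summing over the states of the path edges, and including the leaves $v_0$ and $v_{m+1}$, gives the formula. ∎

The two pieces that we will interchange have codes $(2)$ and $(1,1)$. Their matrices
$$
A:=K_2,\qquad B:=K_1^2
$$
are symmetric, and (2.1) gives
$$
Aw=M(K_1w)w=M(w)K_1w=Bw. \tag{2.2}
$$

### 2.2. A reversal identity

The following lemma is a form of the classical Fricke trace calculus. It is the mechanism behind the fact that a word in two $2\times2$ matrices has the same trace as its reversal; see Horowitz [11].

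**Lemma 2.4.** *Let $X$ and $Y$ be $2\times2$ matrices over a field, and let $t$ be a word in two letters. Then $t(X,Y)-t^*(X,Y)$ is a scalar multiple of $XY-YX$.*

*Proof.* The Cayley–Hamilton theorem reduces $X^2$ and $Y^2$ to terms of lower degree. Its polarization is
$$
XY+YX=(\operatorname{tr}X)Y+(\operatorname{tr}Y)X+(\operatorname{tr}XY-\operatorname{tr}X\operatorname{tr}Y)I .
$$
Repeated use of these identities gives
$$
t(X,Y)=\alpha I+\beta X+\gamma Y+\delta XY,
$$
where $\alpha,\beta,\gamma,\delta$ are polynomials, depending only on $t$, in $\operatorname{tr}X$, $\operatorname{tr}Y$, $\operatorname{tr}XY$, $\det X$ and $\det Y$.

These five quantities are the same for the pair $(X^{\top},Y^{\top})$. Applying the formula to that pair and transposing, we get
$$
t^*(X,Y)=\alpha I+\beta X+\gamma Y+\delta YX .
$$
The difference is $\delta(XY-YX)$. ∎

**Proposition 2.5.** *Let $A$ and $B$ be symmetric $2\times2$ matrices over a field. Suppose that $w\neq0$ and $Aw=Bw=:c$. Then, for every $2\times2$ matrix $P$ and all $M_1,\dots,M_m\in\{A,B\}$,*
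$$
c^{\top}PM_1PM_2P\cdots M_mPc=c^{\top}PM_mP\cdots M_2PM_1Pc. \tag{2.3}
$$

*Proof.* By Lemma 2.4 with $X=AP$ and $Y=BP$, the difference between the two sides is a scalar multiple of
$$
\Delta:=c^{\top}P(APB-BPA)Pc.
$$
It suffices to show that $\Delta=0$.

Put $p:=(-w_1,w_0)^{\top}$, so that $p\neq0$ and $p^{\top}w=0$. The matrix $A-B$ annihilates $w$, so its rows are multiples of $p^{\top}$. Since it is also symmetric, $A-B=\lambda pp^{\top}$ for some scalar $\lambda$. Therefore
$$
\Delta=\lambda\left[(c^{\top}Pp)(p^{\top}PBPc)-(c^{\top}PBPp)(p^{\top}Pc)\right]. \tag{2.4}
$$

Write $\operatorname{adj}$ for the adjugate. Multiplying the identity $PB+\operatorname{adj}(B)\operatorname{adj}(P)=\operatorname{tr}(PB)I$ on the right by $P$ gives
$$
PBP=\operatorname{tr}(PB)\,P-\det(P)\operatorname{adj}(B).
$$
Since $c=Bw$, we have $p^{\top}\operatorname{adj}(B)c=\det(B)\,p^{\top}w=0$. Since $\operatorname{adj}(B)$ is symmetric, we also have $c^{\top}\operatorname{adj}(B)p=0$. Both products in (2.4) thus equal $\operatorname{tr}(PB)(c^{\top}Pp)(p^{\top}Pc)$, and so $\Delta=0$. ∎

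*Proof of Theorem 1.2.* Consider the codes
$$
\begin{aligned}
h&=(1,1,\ \ 0,1,\ \ 2,\ \ 0,1,\ \ 1,1,\ \ 0,1,\ \ 1,1),\\
h'&=(1,1,\ \ 0,1,\ \ 1,1,\ \ 0,1,\ \ 2,\ \ 0,1,\ \ 1,1).
\end{aligned}
$$
Each has 13 entries, of which nine equal 1 and one equals 2. Hence each tree has $15+9+3=27$ vertices. The code $h^*$ begins with $1,1,1$, so $h'\notin\{h,h^*\}$, and the trees are nonisomorphic by Lemma 2.2.

Put $P:=K_0K_1$ and $c:=Bw$. By Lemma 2.3 and the symmetry of $B$,
$$
Z_{T(h)}=c^{\top}PAPBPc,\qquad Z_{T(h')}=c^{\top}PBPAPc.
$$
These are equal by (2.2) and Proposition 2.5. Lemma 2.1 then gives $Q_{T(h)}=Q_{T(h')}$. ∎

**Example 2.6.** Setting $\xi_{i,j}=\mathbf 1\{j\le1\}$ counts matchings. In this case
$$
A=\begin{pmatrix}4&3\\3&0\end{pmatrix},\quad B=\begin{pmatrix}5&2\\2&1\end{pmatrix},\quad P=\begin{pmatrix}3&1\\2&1\end{pmatrix},\quad c=\begin{pmatrix}7\\3\end{pmatrix}.
$$
The vectors $APBPc=(3227,1581)^{\top}$ and $BPAPc=(3297,1392)^{\top}$ differ, but both have product $102939$ with $c^{\top}P=(27,10)$.

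## 3. Large families of 3-valent trees: Proof of Theorem 1.3

For words $s$ and $t=t_1\cdots t_m$ in the letters $a,b$, put
$$
s\circ t:=s\,t_1\,s\,t_2\,s\cdots t_m\,s .
$$
This is the composition operation of Billera, Thomas and van Willigenburg [4], written for words. It also appears in string reconstruction [1], and it underlies the caterpillar families of [2]. The idea of reversing the factors of an iterated composition comes from those papers. Proposition 2.5 is what makes it apply to $Z_T$.

The empty word is an identity for $\circ$, and $(s\circ t)^*=s^*\circ t^*$. For a letter $x$ we have $s\circ(txt')=(s\circ t)\,x\,(s\circ t')$, so $\circ$ is associative.

Given a word $u$, replace each $a$ by $2$ and each $b$ by $1,1$, and then add $1,1$ at both ends. Write $T_u$ for the tree with this code. It is a 3-valent lobster with $4|u|+10$ vertices. The code determines $u$, and reversing $u$ reverses the code. By Lemma 2.2,
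$$
T_u\cong T_{u'}\iff u'\in\{u,u^*\}. \tag{3.1}
$$

**Lemma 3.1.** *For all words $s$ and $t$, the trees $T_{s\circ t}$ and $T_{s\circ t^*}$ have the same spanning enumerator.*

*Proof.* Take $P=s(A,B)$ and $c=Bw$. By Lemma 2.3, the two enumerators are the two sides of (2.3). ∎

*Proof of Theorem 1.3.* Put $q_+:=ab$ and $q_-:=ba$. For $\sigma\in\{+,-\}^k$, let
$$
u_\sigma:=q_{\sigma_1}\circ\cdots\circ q_{\sigma_k}.
$$
This word has length $3^k-1$, so $T_{u_\sigma}$ has $4\cdot3^k+6$ vertices.

Apply Lemma 3.1 with $s=q_{\sigma_1}\circ\cdots\circ q_{\sigma_{i-1}}$ and $t=q_{\sigma_i}\circ\cdots\circ q_{\sigma_k}$. It shows that changing all of the signs $\sigma_i,\dots,\sigma_k$ preserves the spanning enumerator. These changes, for $1\le i\le k$, generate all sign changes. Hence all the trees $T_{u_\sigma}$ have the same enumerator.

The letter in position $3^{i-1}$ of $u_\sigma$ is the first letter of $q_{\sigma_i}$, so the $2^k$ words are distinct. Since $u_\sigma^*=u_{-\sigma}$, it follows from (3.1) that they give exactly $2^{k-1}$ isomorphism classes. ∎

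## 4. Caterpillars: Proof of Theorem 1.5

We follow the strategy that Evans and Lanoue [8, Section 5] used to recover a caterpillar from its random length sequence: find the autocorrelation and the symmetrization of a sequence along the spine. The next lemma is the algebraic step of their argument, and we include a short proof.

**Lemma 4.1** ([8]). *A sequence of nonnegative integers $d_1,\dots,d_m$ is determined up to reversal by the numbers $d_j+d_{m+1-j}$ for $1\le j\le m$, together with the numbers $\sum_{i=1}^{m-j}d_id_{i+j}$ for $0\le j<m$.*

*Proof.* Let $g(z):=\sum_id_iz^{i-1}$ and $g^*(z):=z^{m-1}g(1/z)$. The data determine $g+g^*$ and $gg^*$. They therefore determine the polynomial $(X-g)(X-g^*)$ over $\mathbb Q(z)$, and hence its pair of roots. ∎

*Proof of Theorem 1.5.* The one-vertex subtrees give the degree sequence of $T$, and so the number $m$ of vertices of degree at least two. Call these vertices *internal*. If $m\le1$, the degree sequence determines $T$, so suppose that $m\ge2$.

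The tree is a caterpillar if and only if some subtree of maximum degree at most two contains all $m$ internal vertices. Thus $\mathcal D_T$ determines whether $T$ is a caterpillar. Suppose that it is, and let $d_1,\dots,d_m$ be the degrees of its internal vertices in order along the spine.

The subtrees with $d(S)=1$ are the components obtained by deleting one edge. For $1\le j<m$, exactly two of them contain precisely $j$ internal vertices of $T$: one contains the first $j$, and the other the last $j$. Their degree types give
$$
\sum_{i=1}^j(d_i+d_{m+1-i}).
$$
Taking differences gives $d_j+d_{m+1-j}$ for $j<m$. The value for $j=m$ is the same as that for $j=1$.

For $1\le j<m$, the paths with $j$ edges whose two endpoints are internal in $T$ are exactly the segments of the spine of that length. They can be recognized from their degree types, which also give the degrees in $T$ of their endpoints. Hence $\mathcal D_T$ determines $\sum_id_id_{i+j}$. The case $j=0$ comes from the degree sequence.

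By Lemma 4.1, the sequence $d_1,\dots,d_m$ is determined up to reversal, and this determines $T$. ∎

## 5. Local statistics of any radius: Proof of Theorem 1.6

Fix $r\ge1$. For a tree $T$ with at least one edge, let $\widehat T$ be obtained by inserting $4r$ new vertices into every edge.

**Proposition 5.1.** *If $\mathcal D_T=\mathcal D_{T'}$, then $\widehat T$ and $\widehat{T'}$ have the same $r$-profile.*

*Proof.* For $v\in V(T)$, define the *cell* $C_v$ to consist of $v$ together with the $2r$ nearest new vertices on each edge at $v$. Each such string of $2r$ vertices is a *leg*, and its vertex farthest from $v$ is its *tip*. The cells partition $V(\widehat T)$. Each edge of $T$ carries two legs, whose tips are adjacent.

The *trace* of a subtree $S$ of $\widehat T$ is the subtree $R$ of $T$ induced by the vertices whose cells meet $S$. Call a leg an *$R$-leg* if it lies on an edge of $R$. A subtree with trace $R$ amounts to a choice, for each $v\in V(R)$, of a nonempty connected subset of $C_v$ that contains the tips of all the $R$-legs in $C_v$.

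By hypothesis, there is a bijection $R\mapsto R'$ from the subtrees of $T$ to those of $T'$ that preserves degree types. Fix a corresponding pair. It suffices to find a bijection that preserves $r$-types from the subtrees with trace $R$ to those with trace $R'$.

The trees $T$ and $T'$ have the same degree sequence. Hence there is a degree-preserving bijection $\beta:V(T)\to V(T')$ that maps $V(R)$ onto $V(R')$ and satisfies $\deg_{R'}\beta(v)=\deg_Rv$ for $v\in V(R)$. For each $v$, choose an isomorphism $C_v\to C_{\beta(v)}$ that sends $v$ to $\beta(v)$ and the $R$-legs onto the $R'$-legs. Together, these maps give a bijection $S\mapsto S'$ between the subtrees with the two traces. We compare the views for $S$ and $S'$.

If a vertex is at distance at least $r$ from every tip of its cell, then its ball of radius $r$ lies within the cell. Its view is therefore the same as the view from its image.

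The remaining vertices are the middle $2r$ new vertices on each edge $f$ of $T$. Their balls lie within the two legs on $f$. Define the *pattern* of a leg to be the set of its positions, counted from the tip, that are occupied by $S$. The multiset of views contributed by $f$ depends only on the unordered pair of patterns of its two legs. Note that an $R$-leg at a vertex $v$ with $\deg_Rv\ge2$ is fully occupied, because $S\cap C_v$ is connected and contains the tips of at least two legs.

The edges of $T$ fall into five classes.

1. *Edges with exactly one endpoint in $R$.* These correspond bijectively to the legs at vertices of $R$ that are not $R$-legs. The opposite leg is empty.
2. *Edges of $R$ with exactly one endpoint of degree one in $R$.* These occur only if $R$ has at least three vertices. They then correspond bijectively to the $R$-legs at the leaves of $R$, and the opposite leg is full.
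3. *Edges of $R$ with no endpoint of degree one in $R$.* Both legs are full.
4. *An edge of $R$ with both endpoints of degree one in $R$.* This occurs only if $R$, and hence $R'$, is a single edge.
5. *Edges with no endpoint in $R$.* Both legs are empty.

The cell isomorphisms preserve patterns. They match the legs named in classes 1 and 2 with the corresponding legs for $R'$, and in class 4 they match the two $R$-legs with the two $R'$-legs. These three classes therefore contribute the same views for $S$ and $S'$.

The contributions of classes 3 and 5 depend only on their sizes. These sizes agree, because the other classes have matching sizes and because $|E(R)|=|E(R')|$ and $|E(T)|=|E(T')|$. Thus $S$ and $S'$ have the same $r$-type. ∎

*Proof of Theorem 1.6.* The $2^{k-1}$ trees of Theorem 1.3 have a common degree profile by Lemma 2.1. Their subdivisions have maximum degree 3, and have a common $r$-profile by Proposition 5.1. Suppressing the vertices of degree two recovers the original 3-valent trees, so the subdivisions are pairwise nonisomorphic. ∎

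## 6. Open problems

Theorem 1.2 and the computation in [2] show that the first failure of $Q_T$ occurs between 19 and 27 vertices.

**Question 6.1.** What is the least number of vertices of two nonisomorphic trees with the same polynomial $Q_T$?

The proof of Theorem 1.5 uses more of the degree profile than $Q_T$ records.

**Question 6.2.** Does $Q_T$ alone distinguish caterpillars?

Theorem 1.3 gives on the order of $n^{\log_32}$ trees with $n$ vertices and a common degree profile, for infinitely many $n$.

**Question 6.3.** Is the number of $n$-vertex trees with a given degree profile bounded by a polynomial in $n$?

Stanley's question is not settled by these examples. Indeed, the pair in Theorem 1.2 is separated by the chromatic symmetric function, which distinguishes all trees with at most 29 vertices [10]. Theorem 1.6 does show that an affirmative answer cannot rest solely on recovering the counts of subtrees by statistics of bounded radius.
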